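\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\ep{\epsilon}
\newcommand\Int{\operatorname{Int}}
\newcommand\cS{\mathcal{S}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}

\begin{document}

\title{An elementary proof of the sharpened dynamics alternative and its $C^1$-robustness for strongly monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a dissipative $C^1$-smooth strongly monotone map, Wang and Yao proved that every orbit is either unstable or asymptotic to a linearly stable cycle of uniformly bounded period. They also proved that this alternative persists near the attractor under $C^1$-perturbations, which need not be monotone. We give a short self-contained proof of both theorems. It uses no exponential separation theorem, no Krein--Rutman theorem and no bifurcation analysis. An explicit invariant cone yields a one-step comparison inequality. From this inequality and the pigeonhole principle we obtain at the same time the convergence to a cycle and an explicit bound for its period.
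\end{abstract}

\section{Introduction}

Monotone dynamical systems have been studied systematically since the work of Hirsch \cite{H88} and Matano \cite{M79}; see \cite{HS05} for a survey. For a strongly monotone semiflow, Hirsch's limit-set dichotomy implies that a generic precompact orbit approaches the set of equilibria. Strongly monotone maps obey no such dichotomy. For smooth maps its role is played by the \emph{dynamics alternative} of Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak \cite{PT92}: a precompact orbit either converges to a linearly stable cycle, or separates by a definite amount from every orbit that starts above or below it.

The alternative was proved in \cite{PT92} for injective maps of class $C^{1,\alpha}$. In the same class, Hess and Pol\'a\v{c}ik \cite{PH93} bounded the periods of the linearly stable cycles in a bounded set, uniformly under small monotone perturbations. In unpublished work, Tere\v{s}\v{c}\'ak \cite{T94} established generic convergence to cycles for $C^1$-maps and their non-monotone perturbations. Wang and Yao proved the alternative for $C^1$-maps in \cite{WY20}, and added the period bound and the robustness in \cite{WY21}. The present paper gives a simpler proof of the two main theorems of \cite{WY21}. The standing hypotheses are the same as there.

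\vskip 2mm
\noindent\textbf{(H1)} $X$ is a real Banach space, ordered by a solid cone $C$.

\vskip 1mm
\noindent\textbf{(H2)} The map $F_0:X\to X$ is compact and of class $C^1$, and $DF_0(x)v\gg0$ for all $x\in X$ and $v>0$.

\begin{thma}[Sharpened $C^1$-dynamics alternative; {\cite[Theorem A]{WY21}}]
Let \textnormal{(H1)--(H2)} hold and let $F_0$ be pointwise dissipative. There is an integer $m>0$ such that every $x\in X$ satisfies one of the following:

\textnormal{(a)} $\omega(x,F_0)$ is a linearly stable cycle whose minimal period is at most $m$;

\textnormal{(b)} for some $\delta>0$ and all $y\in X$ with $y<x$ or $y>x$,
$$\limsup_{n\to\infty}\|F_0^nx-F_0^ny\|\ge\delta.$$
\end{thma}

The second theorem concerns a family of perturbations of $F_0$, which are not assumed to be monotone.

\vskip 2mm
\noindent\textbf{(H3)} $F:[-\ep_0,\ep_0]\times X\to X$, $(\ep,x)\mapsto F_\ep x$, is compact and of class $C^1$ jointly in $(\ep,x)$.

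\begin{thmb}[$C^1$-robustness; {\cite[Theorems C and 3.1]{WY21}}]
Let \textnormal{(H1)--(H3)} hold, let $F_0$ be pointwise dissipative with attractor $A$, and let $B_1\supset A$ be an open ball. There are a solid cone $C_1\subset\Int C\cup\{0\}$, an open set $D_1$ with $A\subset D_1\subset B_1$, an integer $m>0$ and $\ep_1>0$ such that, for $|\ep|\le\ep_1$ and every integer $q\ge1$, every $x\in D_1$ satisfies one of the following:

\textnormal{(a)} $\omega(x,F_\ep^q)$ is a linearly stable cycle of $F_\ep^q$ whose minimal period is at most $m$;

\textnormal{(b)} for some $\delta>0$ and all $y\in D_1$ with $y<_1x$ or $y>_1x$,
$$\limsup_{n\to\infty}\|F_\ep^{qn}x-F_\ep^{qn}y\|\ge\delta.$$
\end{thmb}

Here $<_1$ is the order induced by $C_1$. The case $q=1$ is \cite[Theorem C]{WY21}, and \cite[Theorem 3.1]{WY21} is the statement for one large $q$. Both are stated there under the further assumption that $F_\ep-F_0$ is $C^1$-small on $B_1$, which we shall not need. Generic convergence to cycles of bounded period is deduced from these theorems in \cite{WY21}, and prevalent convergence in \cite{WY22}. We do not repeat those deductions.

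The proof in \cite{WY21}, the only one we know, rests on four substantial results:
\begin{itemize}
\item Tere\v{s}\v{c}\'ak's invariant cone for the perturbed maps \cite[Theorem 5.1]{T94};
\item the exponential separation theorem for non-injective maps \cite{T94,WY20}, which extends that of \cite{PT93};
\item the $C^1$-dynamics alternative of \cite{WY20};
\item the local bifurcation analysis at a linearly stable cycle \cite[Proposition 4.3]{PH93}.
\end{itemize}
The period bound is then reached by contradiction, through a limit of stable cycles and a Krein--Rutman decomposition. None of these results is used below.

Our approach is to compare an orbit $(x_n)$ of $F_\ep^2$ with its own shift. We first construct $C_1$ explicitly, and prove a one-step inequality: relative to a positive vector, a vector outside $C_1\cup(-C_1)$ is contracted by a fixed factor. If the principal Lyapunov exponent of the orbit is positive, a simpler form of this inequality gives (b). If it is not, there are many times after which positive tangent vectors grow only slowly. The pigeonhole principle gives two such times $n$ and $n+k$, with $k$ bounded a priori, at which the orbit is at nearby points. Then the differences $x_{j+k}-x_j$ either become ordered or decay geometrically. In both cases they are summable, so the orbit converges to a cycle of period at most $k$.

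Several of the ingredients are classical. Sorting orbits by the sign of a Lyapunov exponent goes back to \cite{PT92}. Passing to a smaller cone to handle perturbations is Tere\v{s}\v{c}\'ak's idea; we know his result from the account in \cite[Proposition 2.3]{WY21}. The cones we use are of a type familiar from Krasnosel'ski\u{\i} \cite{K64}. The one-step inequality is a version of the contraction arguments of Doeblin and of Birkhoff \cite{B57}, and the growth comparison derived from it is in the spirit of Ruelle \cite{R79}. The selection of times is Pliss's lemma \cite{P72}, a standard tool for finding sinks in smooth dynamics (see, e.g., \cite{A18}). The ordered case is Hirsch's monotone convergence criterion \cite{H88,HS05}. Our contribution is the short construction of the cone and the direct closing argument, which gives the cycle and the bound on its period together. Everything we need from these sources is proved here.

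Section \ref{S:pre} fixes notation, constructs the cone and proves the comparison lemmas. It ends with the statement of the key Proposition \ref{P:close}. Theorem B is derived in Section \ref{S:robust}, Proposition \ref{P:close} is proved in Section \ref{S:close}, and Theorem A follows in Section \ref{S:A}.

\section{Notations and Preliminary results}\label{S:pre}

We assume $X\ne\{0\}$. A \emph{cone} is a closed convex set $C$ with $tC\subset C$ for $t\ge0$ and $C\cap(-C)=\{0\}$. It is \emph{solid} if $\Int C\neq\emptyset$. The relations $x\le y$, $x<y$ and $x\ll y$ mean that $y-x$ lies in $C$, $C\setminus\{0\}$ and $\Int C$, respectively. A subscript $1$ refers to the cone $C_1$ defined below, and $\pm u\le v$ stands for the two inequalities $u\le v$ and $-u\le v$. The open $s$-neighbourhood of a set $Y$ is $\cN_s(Y)$, and $\cL(X)$ is the space of bounded linear operators.

For a $C^1$-map $f$, the $\omega$-limit set of $x$ is $\omega(x,f)$, and the \emph{principal Lyapunov exponent} of $x$ is
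$$\lambda(x,f)=\limsup_{n\to\infty}\frac1n\log\|Df^n(x)\|.$$
A \emph{cycle} is the orbit of a periodic point $p$. If $j$ is the minimal period of $p$, then $p$ and its cycle are \emph{linearly stable} when $Df^j(p)$ has spectral radius at most $1$.

A map is \emph{compact} if it sends bounded sets to relatively compact sets, and \emph{pointwise dissipative} if some bounded set attracts every point. A continuous map $f$ with both properties has an \emph{attractor}, that is, a compact set $A=f(A)$ which attracts every bounded set \cite[Theorem 2.4.7]{Ha88}. Apart from this we use only textbook facts: the derivative of a compact $C^1$-map is a compact operator (see \cite{D85}), the closed convex hull of a compact set is compact, and Gelfand's formula for the spectral radius.

Until the end of Section \ref{S:close}, the hypotheses of Theorem B are in force. We put
$$G_\ep=F_\ep^2,\qquad Z=\overline{\operatorname{conv}}\,F_0(B_1).$$
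The set $Z$ is compact and convex, and it contains $A$.

Fix $e\in X$ such that $C$ contains the closed unit ball centred at $e$. Then $\pm v\le\|v\|e$ for all $v$, and we may define
$$\varphi(v)=\max\{t\in\mathbb R: te\le v\}.$$
The function $\varphi$ is positively homogeneous and superadditive, and $|\varphi(v)|\le\|v\|$. Hence it is concave and $1$-Lipschitz. Moreover, $\varphi(e)=1$, and $\varphi(v)>0$ if and only if $v\gg0$. The sets
$$K_\vartheta=\{v\in X:\varphi(v)\ge\vartheta\|v\|\},\qquad\vartheta>0,$$
are therefore cones. They increase as $\vartheta$ decreases, their union is $\Int C\cup\{0\}$, and each compact subset of $\Int C$ lies in one of them.

\begin{lem}\label{L:cone}
There are $b>0$ and $0<\theta<1/\|e\|$ such that, for all $z\in Z$, $0<\vartheta\le\theta$ and $v\in K_\vartheta$,
$$\varphi(DG_0(z)v)\ge b\vartheta\|v\|\qquad\text{and}\qquad DG_0(z)v\in K_{2\vartheta}.$$
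\end{lem}

\begin{proof}
Let $b=\min_{z\in Z}\varphi(DG_0(z)e)>0$. The first assertion follows by applying $DG_0(z)$ to $v\ge\vartheta\|v\|e$. For the second, let $E$ be the closure of
$$\{DF_0(z)v:\ z\in Z,\ v\in C,\ \|v\|=1,\ \|DG_0(z)v\|\ge b/2\}.$$
Since $DF_0(Z)$ is a norm-compact set of compact operators, $E$ is a compact subset of $C$. Also $0\notin E$, because $DG_0(z)=DF_0(F_0z)DF_0(z)$ and $DF_0$ is bounded on $F_0(Z)$. By (H2), the vectors $DF_0(F_0z)w$ with $(z,w)\in Z\times E$ form a compact subset of $\Int C$. Choose $0<\theta<1/\|e\|$ so that this set lies in $K_{2\theta}$.

Let $v\in K_\vartheta$ be a unit vector. If $\|DG_0(z)v\|\ge b/2$, then $DG_0(z)v\in K_{2\theta}\subset K_{2\vartheta}$. Otherwise $\varphi(DG_0(z)v)\ge b\vartheta\ge2\vartheta\|DG_0(z)v\|$.
\end{proof}

We now set
$$C_1=K_\theta.$$
This cone is solid, since $\varphi(e)>\theta\|e\|$. Note that $\theta<1$, since $\|e\|\ge\varphi(e)=1$. Give $\mathbb R\times X$ the norm $|\ep|+\|x\|$, and fix a constant $L\ge\max\{1/\theta,\,8/(b\theta)\}$ such that $DG_0(z)$ and the full derivative $DF(0,z)$ have norm at most $L-1$ for all $z\in Z$. Then
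\begin{equation}\label{E:normal}
\pm u\le_1v\quad\Longrightarrow\quad\|u\|\le L\|v\|.
\end{equation}
Indeed, $2\theta\|u\|\le\theta\|v+u\|+\theta\|v-u\|\le\varphi(v+u)+\varphi(v-u)\le2\|v\|$.

Let $\cS$ be the set of all $S\in\cL(X)$ such that $\|S\|\le L$ and
\begin{equation}\label{E:S}
w\le_1Sv\qquad\text{whenever } v\in C_1\text{ and }L\|w\|\le\|v\|.
\end{equation}
The set $\cS$ is closed and convex, and its members preserve $C_1$. Call a vector $v\ne0$ \emph{central} if $w\le_1v$ whenever $L^2\|w\|\le\|v\|$. Condition \eqref{E:S} says that $C_1$ contains the closed ball of radius $\|v\|/L$ about $Sv$. Since $0\notin\Int C_1$ and $\|Sv\|\le L\|v\|$, we get
\begin{equation}\label{E:central}
S\in\cS,\ v>_10\quad\Longrightarrow\quad\|Sv\|\ge\|v\|/L\ \text{ and }\ Sv\text{ is central}.
\end{equation}

The next proposition collects all the choices of neighbourhoods.

\begin{prop}\label{P:nbhd}
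There are $r,\ep_1>0$, a convex open set $U$, and open sets $D_1,V$ with $A\subset D_1\subset V\subset B_1$ and $\overline V\subset U$, such that for $|\ep|\le\ep_1$:

\textnormal{(i)} $DG_\ep(U)\subset\cS$, and $F_\ep$ is $L$-Lipschitz on $U$;

\textnormal{(ii)} $\|DG_\ep(z)-DG_\ep(z')\|\le\frac12L^{-6}$ for all $z,z'\in U$ with $\|z-z'\|\le r$;

\textnormal{(iii)} $V$ is covered by a finite number $\nu$ of sets of diameter at most $rL^{-3}$;

\textnormal{(iv)} $F_\ep^n(D_1)\subset V$ for all $n\ge0$.
\end{prop}

\begin{proof}
Let $z\in Z$, let $v\in C_1$ be a unit vector, and put $v'=DG_0(z)v$. By Lemma \ref{L:cone},
$$\varphi(v')-\theta\|v'\|\ge\tfrac12\varphi(v')\ge\tfrac12b\theta\ge4/L.$$
As $\varphi-\theta\|\cdot\|$ is $2$-Lipschitz, $C_1$ contains the closed ball of radius $2/L$ about $v'$. So every operator within distance $1/L$ of $DG_0(z)$ belongs to $\cS$.

By (H3) and the compactness of $Z$, there is $r\in(0,\ep_0]$ such that
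$$\|DG_\ep(z')-DG_0(z)\|\le\tfrac14L^{-6}\qquad\text{and}\qquad\|DF(\ep,z')\|\le L$$
whenever $z\in Z$, $\|z'-z\|\le2r$ and $|\ep|\le r$. For the convex set $U=\cN_r(Z)$ this gives (i) and (ii) when $|\ep|\le r$, and also
\begin{equation}\label{E:lip}
\|F_\ep z-F_0z'\|\le L(|\ep|+\|z-z'\|)\qquad(z,z'\in U,\ |\ep|\le r).
\end{equation}
Let $V=\cN_s(A)$, where $0<s\le rL^{-3}/4$ is so small that $V\subset B_1$. Cover $A$ by finitely many balls of radius $s$. The concentric balls of radius $2s$ cover $V$, which gives (iii).

For (iv), choose $n_0$ with $F_0^n(V)\subset\cN_{s/2}(A)$ for $n\ge n_0$. Put $\sigma=s/(2L^{n_0})$ and $D_1=\cN_\sigma(A)$. By \eqref{E:lip} and the invariance of $A$, the inclusion $F_0^n(D_1)\subset\cN_{s/2}(A)$ holds for $n\le n_0$, and hence for all $n\ge0$. Choose $q_0\ge1$ with $F_0^n(D_1)\subset\cN_{\sigma/2}(A)$ for $n\ge q_0$. If $\ep_1\in(0,r]$ is small and $|\ep|\le\ep_1$, then \eqref{E:lip} and induction give
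$$\|F_\ep^nz-F_0^nz\|\le|\ep|(L+\dots+L^n)<\sigma/2\qquad(z\in D_1,\ 1\le n<2q_0),$$
both points lying in $V$ at each step. Thus $F_\ep^n(D_1)\subset V$ for $n<2q_0$, and $F_\ep^n(D_1)\subset D_1$ for $q_0\le n<2q_0$. By composition, the last inclusion holds for all $n\ge q_0$.
\end{proof}

From now on we fix $\ep$ with $|\ep|\le\ep_1$ and write $G=G_\ep$. Orbits of $G$ are denoted by $x_n=G^nx$, $y_n=G^ny$, and so on. No constant chosen so far depends on $\ep$. The operators
$$R(z,z')=\int_0^1DG(z+t(z'-z))\,dt$$
satisfy $Gz'-Gz=R(z,z')(z'-z)$. Since $U$ is convex and $\cS$ is closed and convex,
\begin{equation}\label{E:secant}
R(z,z')\in\cS\qquad\text{for all }z,z'\in U.
\end{equation}

The following one-step inequality takes the place of exponential separation.

\begin{lem}\label{L:step}
Let $S\in\cS$ and $S'\in\cL(X)$ with $\|S'-S\|\le\eta$, and let $\pm u\le_1v$.

\textnormal{(i)} We have $\pm S'u\le_1(1+L^2\eta)Sv$.

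\textnormal{(ii)} If $v$ is central and $u\notin C_1\cup(-C_1)$, then $\pm S'u\le_1(1-L^{-4}+L^2\eta)Sv$.
\end{lem}

\begin{proof}
Note that $v\in C_1$. By \eqref{E:normal}, $L\|(S'-S)u\|\le\|L^2\eta v\|$, so \eqref{E:S} gives
\begin{equation}\label{E:error}
\pm(S'-S)u\le_1L^2\eta\,Sv.
\end{equation}
Adding $\pm Su\le_1Sv$ proves (i).

In (ii), the inequality $v-u\le_1v$ fails because $u\notin C_1$. As $v$ is central, this forces $L^2\|v-u\|>\|v\|$. Hence $L\|L^{-4}Sv\|\le L^{-2}\|v\|<\|v-u\|$. Applying \eqref{E:S} to $v-u\in C_1$, we obtain $L^{-4}Sv\le_1S(v-u)$, that is, $Su\le_1(1-L^{-4})Sv$. The same holds for $-u$. Now add \eqref{E:error}.
\end{proof}

\begin{lem}\label{L:growth}
Let $S_n,S_n'\in\cL(X)$, $v_n\in X$ and $\eta>0$. Suppose that, for all large $n$,
$$S_n\in\cS,\qquad\|S_n'-S_n\|\le\eta,\qquad v_n>_10,\qquad v_{n+1}=S_nv_n.$$
Then $\|S'_{n-1}\cdots S'_0\|=O\big((1+L^2\eta)^n\|v_n\|\big)$ as $n\to\infty$.
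\end{lem}

\begin{proof}
Fix a large $N$. By \eqref{E:central}, $v_N$ is central, so there is $t>0$ such that $\pm S'_{N-1}\cdots S'_0u\le_1tv_N$ for all unit vectors $u$. Lemma \ref{L:step}(i) gives $\pm S'_{n-1}\cdots S'_0u\le_1t(1+L^2\eta)^{n-N}v_n$ for $n\ge N$. Apply \eqref{E:normal}.
\end{proof}

Finally, define $\gamma\in(0,1)$ and choose an integer $m_1>0$ by the conditions
\begin{equation}\label{E:m}
\gamma^3=1-\tfrac12L^{-4},\qquad\gamma^{m_1}\le(\gamma^2/L)^{\nu}.
\end{equation}

\begin{prop}\label{P:close}
If $x\in D_1$ and $\lambda(x,G)\le0$, then there is an integer $k$ with $1\le k\le m_1$ such that $x_{ki}$ converges as $i\to\infty$.
\end{prop}

The proof is given in Section \ref{S:close}. It uses only Proposition \ref{P:nbhd} and Lemma \ref{L:step}(ii), together with the formulas above.

\section{$C^1$-robustness for sharpened dynamics alternative}\label{S:robust}

We prove a more precise form of Theorem B, in which the exponent of $x$ decides which alternative holds. Put $m=2m_1$.

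\begin{thm}\label{T:main}
Let $|\ep|\le\ep_1$ and $x\in D_1$.

\textnormal{(a)} If $\lambda(x,G)\le0$, then $\|F_\ep^nx-F_\ep^np\|\to0$ for some linearly stable periodic point $p$ of $F_\ep$ of minimal period at most $m$.

\textnormal{(b)} If $\lambda(x,G)>0$, then there is $\delta>0$ with the following property. If $y\in X$, and either $y_n>_1x_n$ for all large $n$ or $y_n<_1x_n$ for all large $n$, then $\limsup_{n\to\infty}\|y_n-x_n\|\ge\delta$.
\end{thm}

\begin{proof}
(a) Take $k$ from Proposition \ref{P:close} and let $p=\lim_ix_{ki}$. By continuity, $F_\ep^{2k}p=p$ and $\|F_\ep^nx-F_\ep^np\|\to0$. The minimal period $j$ of $p$ under $F_\ep$ divides $2k$, so $j\le m$.

Since $\|DG(p_n)-DG(x_n)\|\to0$, Lemma \ref{L:growth} applies, for every $\eta>0$, to
$$S_n=DG(x_n),\qquad S_n'=DG(p_n),\qquad v_n=DG^n(x)e.$$
It gives $\lambda(p,G)\le\lambda(x,G)+\log(1+L^2\eta)$. Hence $\lambda(p,G)\le0$. By Gelfand's formula, $DG^k(p)=(DF_\ep^j(p))^{2k/j}$ has spectral radius at most $1$, and so has $DF_\ep^j(p)$.

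(b) Choose $\eta>0$ with $\log(1+L^2\eta)<\lambda(x,G)$. The orbit $(x_n)$ lies in the bounded set $V$ and $G$ is compact, so the closure of the orbit is a compact subset of $U$. Hence there is $\delta>0$ such that, for every $n$,
$$\|z-x_n\|\le\delta\quad\Longrightarrow\quad z\in U\ \text{ and }\ \|DG(z)-DG(x_n)\|\le\eta.$$
Suppose that $y$ is as in the statement but $\limsup\|y_n-x_n\|<\delta$. By \eqref{E:secant}, Lemma \ref{L:growth} applies to
$$S_n=R(x_n,y_n),\qquad S_n'=DG(x_n),\qquad v_n=\pm(y_n-x_n),$$
with the sign that makes $v_n$ eventually positive. As $(v_n)$ is bounded, we get $\lambda(x,G)\le\log(1+L^2\eta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $x\in D_1$ and $q\ge1$. If $\lambda(x,G)\le0$, take $p$ from Theorem \ref{T:main}(a), with minimal period $j\le m$. Then $\omega(x,F_\ep^q)$ is the $F_\ep^q$-orbit of $p$. Its minimal period $j'$ is at most $j$, and $DF_\ep^{qj'}(p)$ is a power of $DF_\ep^j(p)$. So (a) holds.

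If $\lambda(x,G)>0$, take $\delta$ from Theorem \ref{T:main}(b). Let $y\in D_1$ with $y>_1x$ or $y<_1x$. The $F_\ep$-orbits of $x$ and $y$ stay in $V\subset U$. By \eqref{E:secant} and \eqref{E:central}, the same strict inequality holds between $y_n$ and $x_n$ for all $n$. Therefore $\limsup\|F_\ep^nx-F_\ep^ny\|\ge\delta$. Since $F_\ep$ is $L$-Lipschitz on $U$, it follows that
$$\limsup_{n\to\infty}\|F_\ep^{qn}x-F_\ep^{qn}y\|\ge L^{1-q}\delta.$$
So (b) holds with the constant $L^{1-q}\delta$.
\end{proof}

\begin{rmk}
The cone and the neighbourhood have the additional properties required of them in \cite[Proposition 2.3]{WY21}, for $|\ep|\le\ep_1$. We have seen that $F_\ep^n(D_1)\subset D_1$ for $n\ge q_0$. Moreover, $x<_1y$ in $D_1$ implies $F_\ep^nx\ll_1F_\ep^ny$ for even $n\ge2$. Lemma \ref{L:cone} and Proposition \ref{P:nbhd}(i) hold for $F_\ep^3$ with the same proofs, and choosing the constants for both iterates at once gives this for all $n\ge2$. Also, $\theta$ may be taken as small as we wish, so $C_1$ can be made to contain any given compact subset of $\Int C$.
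\end{rmk}

\section{Convergence to cycles of bounded period}\label{S:close}

\begin{proof}[Proof of Proposition \ref{P:close}]
Put $v_n=DG^n(x)e$. By \eqref{E:central}, $v_n$ is central for $n\ge1$, and $\|v_{n+1}\|\ge\|v_n\|/L$.

\vskip 2mm
\emph{Step 1: a close return at a good time.} Let $a_n=\gamma^{2n}\|v_n\|>0$. Since $\lambda(x,G)\le0$,
\begin{equation}\label{E:zero}
\gamma^{-n}a_n=\gamma^n\|v_n\|\to0.
\end{equation}
Call $n\ge1$ \emph{good} if $a_j\le a_n$ for all $j\ge n$. As $a_n\to0$, every tail of $(a_n)_{n\ge1}$ attains its maximum, and does so at a good time. So the good times form an infinite sequence $n_1<n_2<\cdots$, and
$$a_{n_{i+1}}=\max_{j>n_i}a_j\ge a_{n_i+1}\ge(\gamma^2/L)\,a_{n_i}.$$
By \eqref{E:m}, $a_{n_{i+\nu}}\ge\gamma^{m_1}a_{n_i}$. If $n_{i+\nu}-n_i\ge m_1$ held for all $i$, then $\gamma^{-n}a_n$ would be nondecreasing along $n_1,n_{1+\nu},n_{1+2\nu},\dots$, contrary to \eqref{E:zero}. Hence $n_{i+\nu}-n_i<m_1$ for some $i$.

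By Proposition \ref{P:nbhd}(iii)--(iv), two of the $\nu+1$ points $x_{n_i},x_{n_{i+1}},\dots,x_{n_{i+\nu}}$ lie in one set of diameter at most $rL^{-3}$. We have thus found a good time $n$ and an integer $k$ with
\begin{equation}\label{E:return}
1\le k\le m_1,\qquad\|x_{n+k}-x_n\|\le rL^{-3}.
\end{equation}

\vskip 2mm
\emph{Step 2: closing the orbit.} Put $u_j=x_{j+k}-x_j$ and $R_j=R(x_j,x_{j+k})\in\cS$, so that $u_{j+1}=R_ju_j$. It suffices to show that $\sum_j\|u_j\|<\infty$, for then $(x_{ki})_i$ is a Cauchy sequence.

Suppose first that some $u_j$ lies in $C_1$. Then so do all later ones, and for these
$$\theta\|u_j\|\le\varphi(u_j)\le\varphi(x_{j+k})-\varphi(x_j).$$
The sum of the right-hand sides telescopes, and $\varphi$ is bounded on $V$. Hence $\sum\|u_j\|<\infty$. If some $u_j$ lies in $-C_1$, use $\theta\|u_j\|\le\varphi(x_j)-\varphi(x_{j+k})$ in the same way.

Suppose now that no $u_j$ lies in $C_1\cup(-C_1)$. With $t=r/(L\|v_n\|)$, we claim that
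\begin{equation}\label{E:claim}
\pm u_j\le_1t\gamma^{3(j-n)}v_j\qquad\text{for all }j\ge n.
\end{equation}
For $j=n$ this holds because $tv_n$ is central and $L^2\|u_n\|\le r/L=\|tv_n\|$, by \eqref{E:return}. Assume it for some $j\ge n$. Since $n$ is good, $\gamma^{2(j-n)}\|v_j\|\le\|v_n\|$, and \eqref{E:normal} gives
\begin{equation}\label{E:decay}
\|u_j\|\le Lt\gamma^{3(j-n)}\|v_j\|\le r\gamma^{j-n}.
\end{equation}
In particular $\|u_j\|\le r$, so $\|R_j-DG(x_j)\|\le\frac12L^{-6}$ by Proposition \ref{P:nbhd}(ii). Apply Lemma \ref{L:step}(ii) to \eqref{E:claim}, with $S=DG(x_j)$, $S'=R_j$ and $\eta=\frac12L^{-6}$. The factor $1-L^{-4}+L^2\eta$ equals $\gamma^3$, so we obtain \eqref{E:claim} for $j+1$.

Thus \eqref{E:decay} holds for all $j\ge n$, and again $\sum\|u_j\|<\infty$.
\end{proof}

\begin{rmk}
Since $\log(1/\gamma)\ge L^{-4}/6$, one may take
$$m=2\left\lceil\nu\,(2+6L^4\log L)\right\rceil.$$
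A linearly stable periodic point $x\in D_1$ has $\lambda(x,G)\le0$, so its minimal period is at most $m$. This is a Hess--Pol\'a\v{c}ik bound for all stable periods, obtained here as a consequence of the alternative.
\end{rmk}

\section{Proof of Theorem A}\label{S:A}

It remains to pass from $D_1$ to $X$, and from $C_1$ to $C$.

\begin{proof}[Proof of Theorem A]
Let $A$ be the attractor of $F_0$ and let $B_1\supset A$ be any open ball. Apply the preceding sections to the constant family $F_\ep\equiv F_0$, so that $G=F_0^2$. Given $x\in X$, choose $N$ with $x_N\in D_1$. If $\lambda(x_N,G)\le0$, then Theorem \ref{T:main}(a) gives (a).

Otherwise, let $\delta$ be given by Theorem \ref{T:main}(b) for the point $x_N$. Let $y>x$; the case $y<x$ is symmetric. To obtain (b), it suffices to show that $y_n>_1x_n$ for all large $n$.

For $z,z'\in X$ and $v>0$, the concavity of $\varphi$ and (H2) give
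$$\varphi(R(z,z')v)\ge\int_0^1\varphi\big(DG(z+t(z'-z))v\big)\,dt>0.$$
Hence $y_n\gg x_n$ for all $n\ge1$. Every orbit of $F_0$ eventually stays in $B_1$, and therefore in $F_0(B_1)\subset Z$. Choose $n'\ge1$ with $x_n,y_n\in Z$ for all $n\ge n'$, and then an integer $i\ge0$ with $y_{n'}-x_{n'}\in K_{2^{-i}\theta}$. Since $Z$ is convex and $K_{2\vartheta}$ is closed and convex, Lemma \ref{L:cone} gives
$$R(x_n,y_n)K_\vartheta\subset K_{2\vartheta}\qquad(n\ge n',\ 0<\vartheta\le\theta).$$
Consequently $y_n-x_n\in K_\theta\setminus\{0\}=C_1\setminus\{0\}$ for all $n\ge n'+i$, as required.
\end{proof}

\end{document}
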